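\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\dd}[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\conv}{conv}

\title{Polygons in a strip and the\\ embedded contact homology of $T^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings and Sullivan described the embedded contact homology of $T^3$ by a
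complex of labeled lattice polygons, and computed its homology and its $U$ map.
We give a short, self-contained proof of this computation, over $\Z$ and for
every rotation number and period. When the complex is filtered by vertical
length, only two pieces fail to be acyclic, and both are Koszul complexes. The
connecting homomorphism between them is determined with the help of a half turn
of the plane.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Embedded contact homology (ECH) is a Floer theory for contact 3--manifolds; see
\cite{notes} for a survey. One of its basic examples is the torus
$(\R/2\pi n\Z)\times(\R^2/\Z^2)$ with the contact form
$\cos\theta\,dx+\sin\theta\,dy$. Hutchings and Sullivan \cite{HS} identified the
ECH of this manifold, in a class $\Gamma\in\Z^2$, with the homology
$\Hbar_*(2\pi n;\Gamma)$ of a combinatorial complex $\Cbar_*(2\pi n;\Gamma)$.
The generators are labeled lattice paths which turn left through a total angle
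$2\pi n$ in each period, taken up to translation. The differential rounds
corners, and rounding at one chosen angle gives a chain map $U$ of degree $-2$.

The calculation of this homology occupies Sections 5--8 of \cite{HS}. It first
finds a twisted version of the homology, by flattening polygons onto a line,
splicing in extra turns, and proving that a direct limit stabilizes. It then
removes the twisting by a universal coefficient spectral sequence, whose
differential and $U$ action are found from explicit chains on multiply covered
triangles. One can now also pass from polygons to ECH, and from there by Taubes's
isomorphism \cite{taubes} to the monopole Floer homology of $T^3$ \cite{KM}, but
this route rests on a great deal of analysis. For related work on torus bundles
and toric contact manifolds, see Lebow \cite{lebow} and Choi \cite{choi}.

\subsection{The homology of the polygon complex}

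Our purpose is to give a direct proof of the main result of \cite{HS}.

\begin{theorem}[{Hutchings--Sullivan \cite[Theorem 1.3]{HS}}]
\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] The complex $\Cbar_*(2\pi n;\Gamma)$ is acyclic whenever
$\Gamma\neq0$.
\item[(b)] The group $\Hbar_i(2\pi n;0)$ is isomorphic to $\Z^3$ for $i\ge0$,
and vanishes for $i<0$.
\item[(c)] The map $U\colon\Hbar_i(2\pi n;0)\to\Hbar_{i-2}(2\pi n;0)$ is an
isomorphism for $i\ge2$.
\end{enumerate}
\end{theorem}

We take only definitions from \cite{HS}. The proof uses Pick's formula and
elementary homological algebra. It treats all $n$ at once and does not involve
the twisted homology. The identification of $\Hbar_*$ with ECH is a separate
matter, which we neither use nor reprove.

\subsection{Lines and strips}

Cut a path at the $2n$ angles where its direction is horizontal, and record how
far each piece rises or falls. These numbers are nonnegative integers which
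rounding cannot increase. We show that the associated graded complex is acyclic
unless they all equal $0$ or all equal $1$. This already proves part (a).

For $\Gamma=0$ we are left with a complex $A$ of paths on a line, and a complex
$S$ of paths which cross a strip of height one in every half turn. Both are
Koszul complexes, and the homology of each consists of four $U$--towers. The
connecting homomorphism $H_*(S)\to H_{*-1}(A)$ cancels one tower on each side.
Of the six that remain, three begin in degree $0$ and three in degree $1$.

\begin{example}
For $n=1$, the generators of $A$ are points and horizontal $2$--gons, and those
of $S$ are possibly degenerate trapezoids of height one. The two triangular
halves of the unit square, suitably labeled, form a cycle in $S$. Its boundary in
$A$ is the sum of the two labelings of the horizontal unit $2$--gon with one
`$h$' edge. This is the bottom of the cancellation just described.
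\end{example}

\subsubsection*{Sources of the ideas}
Cutting paths into half turns and comparing with paths on a line are ideas from
\cite[Sections 6--7]{HS}, where the cuts are made at an irrational slope. What
changes here is that the slope is rational, so that the strip appears, together
with the way the connecting homomorphism is found. Lemma~\ref{lem:arcs} is a
limiting form of the calculation in \cite[Section 5.2]{HS}; see also
\cite[Section 3]{dehn}. We prove it by the deletion and link induction familiar
from free sets in convex geometries, cf.\ Edelman--Reiner \cite{ER}. The
induction in Lemma~\ref{lem:koszul} is a counterpart of the splicing in
\cite{HS}. The operator $\eta$ and the homotopies in
Proposition~\ref{prop:basic} are the maps $\delta'$ and $K$ of that paper.
Deleting an elliptic orbit on a boundary torus, which is the role of our operator
$u_0$, is a device also used by Colin--Ghiggini--Honda \cite{CGH}.

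\subsubsection*{The rest of the paper}
Section~\ref{sec:complex} recalls the definitions and, for completeness, checks
that they make sense. The proof itself begins in Section~\ref{sec:filtration},
which discards the acyclic pieces. Section~\ref{sec:koszul} computes $H_*(A)$ and
$H_*(S)$, and Section~\ref{sec:connecting} computes the connecting homomorphism.

\section{Polygon complexes}
\label{sec:complex}

\subsection{Admissible paths and rounding}

Let $\Theta$ be the set of $\theta\in\R$ for which $(\cos\theta,\sin\theta)$ is a
positive multiple of a primitive lattice vector, and call this vector $v_\theta$.
Fix $n\ge1$.

An \emph{admissible path} of period $\Gamma$ consists of a subset
$T\subset\Theta$, invariant and finite modulo $2\pi n$, and a locally constant
map $\Lambda\colon\R\setminus T\to\Z^2$ with
$\Lambda(t+2\pi n)=\Lambda(t)+\Gamma$, which jumps at each $\theta\in T$ by a
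positive multiple $m(\theta)v_\theta$. The elements of $T$ are the \emph{edges};
there may be none. We picture the edge $\theta$ as $m(\theta)$ consecutive
\emph{steps} $v_\theta$. A \emph{corner} is an open interval
$c=(\theta_1,\theta_2)$ between consecutive edges, and it is \emph{roundable} if
$\theta_2-\theta_1\le\pi$. Edges and corners are counted modulo $2\pi n$, and all
modifications of a path are made periodically.

Let $c$ be roundable and put $p=\Lambda(c)$. The rounded path
$\Lambda\setminus c$ is obtained by changing the two steps adjacent to $p$. If
$\theta_2-\theta_1=\pi$, they are deleted. Otherwise take the convex hull of the
lattice points other than $p$ in the triangle with vertices $p-v_{\theta_1}$,
$p$, $p+v_{\theta_2}$, and replace the two steps by the side of this hull facing
$p$. All newly created edges lie in the interval $c$.

Write $\Lambda\setminus b\setminus c$ for the result of rounding $b$ and then
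rounding the corner which contains $c$.

\begin{lemma}
\label{lem:commute}
Let $b\neq c$ be corners of $\Lambda$. If one of $\Lambda\setminus b\setminus c$
and $\Lambda\setminus c\setminus b$ is defined, then so is the other, and they
are equal.
\end{lemma}

\begin{proof}
Rounding one corner can only lengthen the others, so $b$ and $c$ are both
roundable. The two roundings are independent unless the corners are separated by
a single step, say with $b$ first. In that case both have length less than $\pi$,
since otherwise the second corner to be rounded would, in either order, be longer
than $\pi$.

Apply a translation and an element of $SL_2\Z$ so that the common step goes from
$P=(0,0)$ to $Q=(1,0)$. Let $L_b$ be the set of lattice points with $y\ge1$ lying
weakly to the left of the directed line of the edge entering $P$. Define $L_c$ in
the same way from the edge leaving $Q$. Take $P'=(\alpha,1)\in L_b$ with $\alpha$
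minimal and $Q'=(\beta,1)\in L_c$ with $\beta$ maximal. Points of $L_b$ satisfy
$x>(\alpha-1)y$, hence $x\ge1+(\alpha-1)y$, so the line $QP'$ supports $L_b$.
Thus $\Lambda\setminus b$ descends the boundary of $\conv(L_b)$ to $P'$ and then
steps to $Q$. Likewise $\Lambda\setminus c$ steps from $P$ to $Q'$ and then
ascends the boundary of $\conv(L_c)$. In both paths the remaining corner is
roundable exactly when $\alpha\le\beta$. Rounding it gives, in both cases, the
path which descends $\conv(L_b)$ to $P'$, runs horizontally to $Q'$, and ascends
$\conv(L_c)$.
\end{proof}

\subsection{The differential and the map $U$}

In \cite{HS} each edge is labeled `$e$' or `$h$', and the `$h$' edges are
ordered, with an odd reordering changing the sign. It is convenient to express
this with exterior algebra. Let $E(\Lambda)$ be the group of $2\pi n$--periodic
functions $T\to\Z$, with its basis of indicator functions $h_\theta$. The
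labeling whose `$h$' edges are $\theta_1,\dots,\theta_k$, in this order,
corresponds to $h_{\theta_k}\wedge\dots\wedge h_{\theta_1}$. Then
\[
C_*(2\pi n;\Gamma)=\bigoplus_\Lambda\ext^*E(\Lambda),
\]
summed over admissible paths of period $\Gamma$, and $\Cbar_*(2\pi n;\Gamma)$ is
obtained by identifying paths which differ by a translation of the plane. Let
$\#h$ denote the exterior degree. For $\Gamma=0$ the grading is by the index
\begin{equation}
\label{eqn:index}
I=2\int_\Lambda x\,dy+\sum_\theta m(\theta)-\#h .
\end{equation}
We will not need the index when $\Gamma\neq0$.

For a roundable corner $c=(\theta_1,\theta_2)$, put
$j_c(f)=f(\theta_2)-f(\theta_1)$, and let $\iota_c$ be the odd derivation of
$\ext^*E(\Lambda)$ extending $j_c$. For $\tau\in[\theta_1,\theta_2)$ define
$r_\tau\colon E(\Lambda)\to E(\Lambda\setminus c)$ as follows: $r_\tau f$ equals
$f(\theta_1)$ on the edges in $[\theta_1,\tau]$, equals $f(\theta_2)$ on the
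edges in $(\tau,\theta_2]$, and agrees with $f$ elsewhere. Extend $r_\tau$
multiplicatively. The image of $\iota_c$ lies in $\ext^*\Ker(j_c)$. On this
subalgebra $r_\tau$ does not depend on $\tau$, and we denote it by $r_c$.

\begin{definition}
The differential is $\delta=\sum_c r_c\iota_c$, summed over the roundable
corners. For $\tau\in\R$, put $U_\tau=r_\tau$ if $\tau\in[\theta_1,\theta_2)$ for
a roundable corner $(\theta_1,\theta_2)$, and $U_\tau=0$ otherwise. Let $\eta$ be
exterior multiplication by the constant function $\mathbf 1=\sum_\theta h_\theta$.
\end{definition}

If just one edge at $c$ is labeled `$h$' and it is ordered last, then
$r_c\iota_c$ rounds $c$ and erases that label, with sign $+$ if the edge follows
$c$ and $-$ if it precedes $c$. If both are labeled `$h$', then
$\iota_c(h_{\theta_2}\wedge h_{\theta_1})=h_{\theta_1}+h_{\theta_2}$, which $r_c$
sends to the sum of all ways of putting one `$h$' in $[\theta_1,\theta_2]$. So
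$\delta$ is the differential of \cite[Section 3]{HS}. When $\tan\tau$ is
irrational, $U_\tau$ is the map $U$ of \cite[Section 4]{HS}.

\begin{proposition}
\label{prop:basic}
On both $C_*$ and $\Cbar_*$ the following hold.
\begin{enumerate}
\item[(a)] $\delta^2=0$ and $\delta\eta=-\eta\delta$.
\item[(b)] The maps $U_\tau$, $\tau\in\R$, are chain maps, and any two are chain
homotopic.
\item[(c)] For $\Gamma=0$, the maps $\delta$ and $U_\tau$ have degrees $-1$ and
$-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarge $E(\Lambda)$ to the group of all $f\colon T\to\Z$ such that
$f(\theta+2\pi n)-f(\theta)$ is constant. The definitions of $\delta$ and
$U_\tau$ still make sense, and we calculate in this larger setting.

(a) Consider a term $r_{b'}\iota_{b'}r_c\iota_c$ of $\delta^2$. If $b'\subset c$
it vanishes, because $j_{b'}r_c=0$. Otherwise $b'$ contains a corner $b\neq c$ of
$\Lambda$. It contains only one, since two corners merge only across a corner of
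length $\pi$, and the result is not roundable. Then $j_{b'}r_c=j_b$ on
$\Ker(j_c)$, so the term equals $r_{b'}r_c\iota_b\iota_c$. On
$\Ker(j_b)\cap\Ker(j_c)$, the map $r_{b'}r_c$ extends a function by constants
across $b$ and $c$ and restricts it to the edges of
$\Lambda\setminus c\setminus b$. By Lemma~\ref{lem:commute} this is symmetric in
$b$ and $c$. As $\iota_b\iota_c=-\iota_c\iota_b$, the terms cancel in pairs. The
second identity follows from $j_c\mathbf 1=0$ and $r_c\mathbf 1=\mathbf 1$.

(b) Let $f_\tau(\theta)=\lceil(\theta-\tau)/2\pi n\rceil$. At the corner rounded
by $U_\tau$, if there is one, $j_cf_\tau=1$ and $r_\tau f_\tau=f_\tau$. At every
other roundable corner, $j_cf_\tau=0$ and $r_cf_\tau=f_\tau$. Hence
\[
U_\tau\alpha=\delta(f_\tau\wedge\alpha)+f_\tau\wedge\delta\alpha .
\]
So $U_\tau$ commutes with $\delta$. Since $f_\tau-f_{\tau'}$ is periodic,
multiplication by it is a homotopy between $U_\tau$ and $U_{\tau'}$ on the
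original complex.

(c) Suppose that a rounding creates $k$ steps. Together with $p$, each spans a
triangle containing no further lattice points, which has area $1/2$ by Pick's
formula. So the first term of \eqref{eqn:index} changes by $-k$ and the second by
$k-2$. Finally, $\delta$ lowers $\#h$ by one and $U_\tau$ preserves it.
\end{proof}

In view of (b), we take $U=U_0$ from now on.

\section{Filtering by vertical length}
\label{sec:filtration}

\subsection{Convex arcs}

For an interval $J$ and $w=(w_1,w_2)\in\Z^2$, define a complex $C(J,w)$ as above,
using finite paths from $0$ to $w$ whose edges lie in $J$. Only corners between
two edges are rounded, so the endpoints stay fixed.

\begin{lemma}
\label{lem:arcs}
The following complexes are acyclic:
\begin{enumerate}
\item[(i)] $C((0,\pi),w)$, if $w_2\ge2$;
\item[(ii)] $C((0,\pi],w)$, if $w_2\ge1$;
\item[(iii)] the subcomplex of $C((0,2\pi),w)$ spanned by paths in $\{y\le1\}$,
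if $w_1<0$ and $w_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the closed half-plane to the right of the directed line from $0$ to
$w$. In the three cases, let $R$ be the union of the segment $[0,w]$ with
\[
H\cap\{0<y<w_2\},\qquad H\cap\{0<y\le w_2\},\qquad \{0<y\le1\},
\]
respectively. Then $R$ is convex and contains infinitely many lattice points.
Call a finite set $P\subset\Z^2$ \emph{convex} if $P=\conv(P)\cap\Z^2$. Closing
up a path with the segment $[0,w]$ identifies our paths with the convex sets $P$
such that $\{0,w\}\subset P\subset R$. The corners are the vertices of $\conv(P)$
other than $0$ and $w$, and rounding removes a vertex from $P$.

Let $f_c$ be the function which is $0$ on the edges before the corner $c$ and $1$
on those after it. The $f_c$ and $\mathbf 1$ form a basis for the functions on
the edges. We have $j_cf_c=1$, while $j_cf_b=0$ and $r_cf_b=f_b$ for $b\neq c$.
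So the complex is $K\oplus\eta K$, where $K$ has a generator
$(P,F)=\pm\bigwedge_{c\in F}f_c$ for each set $F$ of corners of each $P$, and
\[
\delta(P,F)=\sum_{c\in F}\pm(P\setminus c,F\setminus c).
\]
This preserves the convex set $Q=P\setminus F$. For convex sets
$\{0,w\}\subset Q\subset X\subset R$, let $K(Q,X)$ be the subcomplex in which
$P\setminus F=Q$ and $P\subset X$. Since $R\cap\Z^2$ is infinite, every cycle of
$K$ is a sum of cycles in complexes $K(Q,X)$ with $X\neq Q$. We show that these
are acyclic, by induction on $|X\setminus Q|$.

Choose a vertex $c$ of $\conv(X)$ which is not in $Q$. If $X=Q\cup c$, there are
two generators, and $\delta(X,\{c\})=\pm(Q,\emptyset)$. Otherwise the subcomplex
$K(Q,X\setminus c)$ is acyclic by induction. The quotient is spanned by the pairs
with $c\in F$. If there is such a pair, then $Q\cup c=P\setminus(F\setminus c)$
is convex. Moreover $c$ is a corner of every $P\subset X$ containing it. Hence
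$(P,F)\mapsto\pm(P,F\setminus c)$ identifies the quotient with $K(Q\cup c,X)$,
which is also acyclic by induction.
\end{proof}

We will always apply the lemma in the same way. We filter a complex of paths by a
nonnegative integer, in such a way that the associated graded differential never
rounds a corner joining an edge in $J$ to an edge outside $J$. The graded complex
is then a direct sum of tensor products, in each of which one factor consists of
arcs with edges in $J$ and a fixed displacement $w$. If these factors are
acyclic, then they are contractible, being free. So the graded complex is
acyclic, and by induction on the filtration level so is the original complex.

\subsection{The graded pieces}

For an admissible path and $i\in\Z$, let $Y_i$ be its $y$--coordinate at the
angle $i\pi$. This makes sense even if $i\pi$ is an edge, since that edge is
horizontal. For $i\in\Z/2n$ put
\[
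d_i=(-1)^i(Y_{i+1}-Y_i)\ge0,
\]
and let $m_i\ge0$ be the number of steps at the angle $i\pi$. Rounding a corner
$c$ has one of two effects.
\begin{enumerate}
\item[(R1)] If $c$ contains $i\pi$, then $Y_i$ strictly increases for $i$ even
and strictly decreases for $i$ odd. The $Y_j$ and $m_j$ with
$j\not\equiv i\pmod{2n}$ are unchanged. In particular $d_{i-1}$ and $d_i$
decrease.
\item[(R2)] If $c$ contains no multiple of $\pi$, then all $Y_j$ are unchanged.
The number $m_j$ drops by one if $j\pi$ is an endpoint of $c$, and is unchanged
otherwise.
\end{enumerate}
Thus the \emph{vertical length} $\sum_i d_i$ filters $\Cbar_*(2\pi n;\Gamma)$,
compatibly with $U$ and $\eta$. The associated graded complex is the direct sum
of complexes $G(d)$, where $G(d)$ is spanned by the generators with a given
sequence $d=(d_i)$, and only roundings of type (R2) are performed.

\begin{proposition}
\label{prop:pieces}
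The complex $G(d)$ is acyclic unless $d=(0,\dots,0)$ or $d=(1,\dots,1)$.
\end{proposition}

\begin{proof}
Suppose that some $d_i\ge2$. Let $J=(i\pi,(i+1)\pi)$, and filter $G(d)$ by
$\sum_j m_j$. A corner of type (R2) joining $J$ to its complement ends at $i\pi$
or $(i+1)\pi$, so rounding it lowers the filtration. Now apply
Lemma~\ref{lem:arcs}(i), after rotating the plane through $i\pi$.

In the remaining case there is an $i$ with $d_i=1$ and $d_{i+1}=0$. Let
$J=(i\pi,(i+1)\pi]$, and filter by $\sum_{j\neq i+1}m_j$. There are no edges in
$((i+1)\pi,(i+2)\pi)$. So a corner of type (R2) joining $J$ to its complement
ends at $i\pi$ or $(i+2)\pi$, and again rounding it lowers the filtration. Apply
Lemma~\ref{lem:arcs}(ii).
\end{proof}

\subsection{Vanishing for $\Gamma\neq0$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Rotating all paths through $\pi/2$ if necessary, we may assume that the
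$y$--component of $\Gamma$ is nonzero. This component equals $\sum_i(-1)^id_i$,
so $d$ is never constant. By Proposition~\ref{prop:pieces}, every graded piece is
acyclic.
\end{proof}

\section{Two Koszul complexes}
\label{sec:koszul}

Let $A=G(0,\dots,0)$ and $S=G(1,\dots,1)$ for $\Gamma=0$. These are easiest to
describe as summands of $\mathbf A$ and $\mathbf S$, the direct sums of the
corresponding complexes over all $\Gamma\in\Z\times\{0\}$. We will keep track of
the half turn
\[
(\rho\Lambda)(t)=(0,1)-\Lambda(t-\pi).
\]
Carrying the labels along, $\rho$ gives an isomorphism of complexes which changes
the period $\Gamma$ to $-\Gamma$. A \emph{tower} is a sequence of homology
classes $x_0,x_1,\dots$ with $Ux_0=0$ and $Ux_{k+1}=x_k$.

\subsection{An algebraic lemma}

On a polynomial ring in variables $e_i$, let $u_i$ be the operator which divides
a monomial by $e_i$ if possible, and sends it to zero otherwise. Let $p_k$ denote
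the sum of all monomials of degree $k$, with $p_{-1}=0$. Then $u_ip_k=p_{k-1}$.
With subscripts in $\Z/N$, define
\[
B_N=\Z[e_0,\dots,e_{N-1}]\otimes\ext^*(g_0,\dots,g_{N-1}),\qquad
\delta=\sum_i(u_i-u_{i+1})\dd{g_i}.
\]
Multiplication by $\sigma=\sum_ig_i$ anticommutes with $\delta$.

\begin{lemma}
\label{lem:koszul}
The classes of $p_k\,g_1\cdots g_{N-1}$ and $\sigma p_k\,g_1\cdots g_{N-1}$, for
$k\ge0$, form a basis of $H_*(B_N)$. The cyclic shift of subscripts acts on
$H_*(B_N)$ by $(-1)^{N-1}$.
\end{lemma}

\begin{proof}
For $N=1$ the differential is zero. For $N>1$, the operator $u_{N-1}-u_0$ on
$\Z[e_{N-1},e_0]$ is onto, since it sends
$\sum_{j=0}^{b}e_{N-1}^{a+1+j}e_0^{b-j}$ to $e_{N-1}^ae_0^b$. Its kernel has the
basis $p_k(e_{N-1},e_0)$. So the map
\[
e_0^k\,\alpha\longmapsto p_k(e_{N-1},e_0)\,\alpha\,g_{N-1},
\]
where $\alpha$ does not involve $e_0$, embeds $B_{N-1}$ as a subcomplex of $B_N$,
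and the quotient is the mapping cone of an isomorphism. The first assertion
follows by induction.

The shift multiplies $\sigma p_k\,g_1\cdots g_{N-1}=p_k\,g_0\cdots g_{N-1}$ by
$(-1)^{N-1}$. It commutes with $\sigma$, which is injective on the homology in
exterior degree $N-1$. This proves the second assertion.
\end{proof}

\subsection{Paths on a line}

Record an edge of $m$ steps at the angle $i\pi$ by $e_i^m$ if it is labeled
`$e$', and by $e_i^{m-1}h_i$ if it is labeled `$h$'. In this notation
\[
\mathbf A=\Z[e_0,\dots,e_{2n-1}]\otimes\ext^*(h_0,\dots,h_{2n-1}),
\]
and on $A$ the index is the degree in the $e_i$. Rounding the corner
$(i\pi,(i+1)\pi)$ deletes one step from each adjacent edge, and contributes
$u_i\,\partial/\partial h_{i+1}-u_{i+1}\,\partial/\partial h_i$ to $\delta$.
Therefore
\begin{equation}
\label{eqn:A}
\delta=\sum_i(u_{i-1}-u_{i+1})\dd{h_i},\qquad U=u_0u_1,\qquad
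\eta=\sum_iu_ih_i,
\end{equation}
and $\rho$ raises every subscript by one.

\begin{proposition}
\label{prop:A}
The homology $H_*(A)$ has a basis consisting of four towers:
\[
\begin{array}{c|cccc}
 & a_k & b_k & b_k' & q_k\\ \hline
I & 2k & 2k+1 & 2k+1 & 2k\\
\#h & 2n-2 & 2n-1 & 2n-1 & 2n
\end{array}
\]
They satisfy $\rho a_k=a_k$, $\rho b_k=b_k'$ and $\eta a_{k+1}=b_k+b_k'$. The
kernel of $u_0\colon H_1(A)\to H_*(\mathbf A)$ is $\Z b_0$.
\end{proposition}

\begin{proof}
By \eqref{eqn:A}, $\mathbf A$ is the tensor product of two copies of $B_n$. One
uses the even $e_i$ and the odd $h_i$, and the other uses the remaining
variables. Let $\sigma_0$ and $\sigma_1$ be the sums of the even and of the odd
$h_i$, and put
\[
a_{k,l}=p_k(e_0,e_2,\dots)\,p_l(e_1,e_3,\dots)\,h_2h_3\cdots h_{2n-1}.
\]
By Lemma~\ref{lem:koszul} and the K\"unneth formula, the classes
$\sigma_0^\epsilon\sigma_1^{\epsilon'}a_{k,l}$ with
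$\epsilon,\epsilon'\in\{0,1\}$ form a basis of $H_*(\mathbf A)$. Such a class has
period zero when $k+\epsilon=l+\epsilon'$. This leaves
\[
a_k=a_{k,k},\qquad b_k=\sigma_0a_{k,k+1},\qquad b_k'=\sigma_1a_{k+1,k},\qquad
q_k=\sigma_0\sigma_1a_{k,k}.
\]
The even $u_i$ lower the first subscript of $a_{k,l}$, and the odd ones lower the
second. This gives the assertions about $U$, $\eta$ and $u_0$.

Since $\sigma_0\sigma_1a_{k,l}$ contains the product $h_0\cdots h_{2n-1}$, the
map $\rho$ sends it to $-\sigma_0\sigma_1a_{l,k}$. Also $\rho$ interchanges
$\sigma_0$ and $\sigma_1$, so $\sigma_0\sigma_1(\rho a_{k,l}-a_{l,k})=0$.
Multiplication by $\sigma_0\sigma_1$ is injective on the homology with
$\#h=2n-2$. Hence $\rho a_{k,l}=a_{l,k}$ in homology, which gives the assertions
about $\rho$.
\end{proof}

\subsection{Paths crossing a strip}

A path in $\mathbf S$ has exactly one step in each interval $(i\pi,(i+1)\pi)$, of
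the form $(-1)^i(\nu,1)$ with $\nu\in\Z$. Record it by $z_i^\nu$ if it is labeled
`$e$', and by $z_i^\nu g_i$ if it is labeled `$h$'. Record the horizontal edges
as before. Then
\[
\mathbf S=\Z[e_i,z_i^{\pm1}]\otimes\ext^*(g_i,h_i),\qquad i\in\Z/2n,
\]
and again $\rho$ raises every subscript by one. A rounding of type (R2) replaces
a slanted step and an adjacent horizontal step by their sum. So the corners
before and after the $i$th slanted step contribute
\[
z_i\Bigl(u_i\dd{g_i}-\dd{h_i}\Bigr)\qquad\text{and}\qquad
z_i^{-1}\Bigl(\dd{h_{i+1}}-u_{i+1}\dd{g_i}\Bigr)
\]
to the differential. Therefore
\begin{equation}
\label{eqn:S}
\delta=\sum_i(z_iu_i-z_i^{-1}u_{i+1})\dd{g_i}
+\sum_i(z_{i-1}^{-1}-z_i)\dd{h_i}.
\end{equation}
Similarly $U=z_0u_0$ and $\eta=\sum_i(g_i+u_ih_i)$. For a closed path, placed in
$\{|y|\le\frac12\}$, we have $2\int x\,dy=-2\int y\,dx=\sum_im_i$. So on $S$,
\begin{equation}
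\label{eqn:Sindex}
I=2\sum_im_i+2n-\#h .
\end{equation}

\begin{proposition}
\label{prop:S}
The homology $H_*(S)$ has a basis consisting of four towers:
\[
\begin{array}{c|cccc}
 & s_k & \eta s_k & t_k & \eta t_k\\ \hline
I & 2k+1 & 2k & 2k+2 & 2k+1\\
\#h & 2n-1 & 2n & 2n & 2n+1
\end{array}
\]
They satisfy $\rho s_k=-s_k$ and $\rho t_k=t_k$. Moreover $u_0t_0=0$ in
$H_*(\mathbf S)$.
\end{proposition}

\begin{proof}
Equation \eqref{eqn:S} is a Koszul differential over the commutative ring of
operators $\Z[u_i,z_i^{\pm1}]$. Change the exterior basis over this ring, and
rescale the polynomial variables, by
\[
g_i'=g_i+u_{i+1}h_{i+1},\qquad h_i'=z_{i-1}h_i,\qquad e_i'=z_i^{-1}e_i .
\]
The operator which divides by $e_i'$ is $u_i'=z_iu_i$, and we obtain
\[
\delta=\sum_i(u_i'-u_{i+1}')\dd{g_i'}+\sum_i(1-z_{i-1}z_i)\dd{h_i'},\qquad
U=u_0',\qquad \eta=\sum_ig_i'.
\]
The primed variables contribute nothing to the period, while $z_i$ contributes
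$((-1)^i,0)$. Hence
\[
S=B_{2n}\otimes L,
\]
where $B_{2n}$ uses the $e_i'$ and $g_i'$, and $L$ is the exterior algebra on the
$h_i'$ over the group ring of $\{\prod z_i^{\nu_i}\mid\sum(-1)^i\nu_i=0\}$.

This group is generated by the $2n$ elements $z_{i-1}z_i$, with the single
relation that their alternating product is $1$. So, up to the sign of its
differential, $L$ is the cellular chain complex of the unit cube decomposition of
\[
\R^{2n}/\Z\cdot(1,-1,\dots,1,-1)\simeq S^1.
\]
Here $\rho$ permutes the coordinates cyclically, and so reverses the circle. Thus
$H_*(L)$ has a basis $1,\xi$, where $\xi$ is linear in the $h_i'$ and
$\rho\xi=-\xi$. Put
\[
s_k=p_k(e')\,g_1'\cdots g_{2n-1}',\qquad t_k=s_k\,\xi .
\]
Lemma~\ref{lem:koszul} and the K\"unneth formula give the basis and the action of
$\rho$, and \eqref{eqn:Sindex} gives the indices. The cycle representing $t_0$
contains no $e_i$, so $u_0$ annihilates it.
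\end{proof}

\section{Calculation of $\Hbar_*(2\pi n;0)$}
\label{sec:connecting}

The complex $A$ is a subcomplex of $\Cbar_*(2\pi n;0)$, and
Proposition~\ref{prop:pieces} identifies the homology of the quotient with
$H_*(S)$. So there is a long exact sequence
\begin{equation}
\label{eqn:LES}
\cdots\longrightarrow H_{i+1}(S)\stackrel{\partial}{\longrightarrow}H_i(A)
\longrightarrow\Hbar_i(2\pi n;0)\longrightarrow H_i(S)
\stackrel{\partial}{\longrightarrow}H_{i-1}(A)\longrightarrow\cdots .
\end{equation}
All of its maps commute with $U$. The map $\partial$ anticommutes with $\eta$ and
lowers $\#h$ by one.

\subsection{The two sides of the strip}

Let $W$ be the complex of labeled closed paths in $\R\times[0,1]$, modulo
horizontal translation. It contains two copies $A^-$ and $A^+$ of $A$, on the
lines $y=0$ and $y=1$. Its other graded pieces for the vertical length are $S$
and some of the acyclic complexes $G(d)$. So it has a connecting homomorphism
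\[
(\partial^-,\partial^+)\colon H_*(S)\longrightarrow H_{*-1}(A)\oplus H_{*-1}(A).
\]
The natural map $W\to\Cbar_*(2\pi n;0)$ shows that
$\partial=\partial^-+\partial^+$. The half turn $\rho$ acts on $W$ and
interchanges $A^-$ with $A^+$. Therefore
\begin{equation}
\label{eqn:sides}
\partial=\partial^-+\rho\,\partial^-\rho^{-1}.
\end{equation}

To isolate $\partial^-$, observe that by (R1) the paths with $Y_i=1$ for some
even $i$ span a $U$--invariant subcomplex of $W$, which contains $A^+$. Let $D$
be the quotient. It is spanned by the paths in the strip with $Y_i=0$ for all
even $i$, and in $D$ a corner containing an even multiple of $\pi$ is never
rounded. The graded pieces of $D$ are the subcomplex $A^-$, the quotient $S$, and
acyclic complexes. Its connecting homomorphism is $\partial^-$.

\begin{lemma}
\label{lem:side}
\begin{enumerate}
\item[(a)] The map $\partial^-\colon H_*(S)\to H_{*-1}(A)$ is surjective.
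\item[(b)] $\partial^-t_0=\pm b_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Filter $D$ by $M=m_0+m_2+\dots+m_{2n-2}$. The graded differential rounds
exactly those corners whose two edges lie in one of the $n$ intervals
$(2j\pi,(2j+2)\pi)$. The displacements of the $n$ corresponding arcs are
horizontal, and their sum is $(-M,0)$. If $M>0$, then one of them points in the
negative $x$ direction, and Lemma~\ref{lem:arcs}(iii) applies to that factor. So
the graded pieces with $M>0$ are acyclic, and every class in $H_*(D)$ is
represented by a cycle with $M=0$.

The paths in such a cycle have no edge at the angle $0$. The corner which $U$
would round therefore contains $0$, so $U$ annihilates the cycle in $D$. Thus
$U=0$ on $H_*(D)$. But $U$ is surjective on $H_*(A)$ by
Proposition~\ref{prop:A}. Hence $H_*(A)\to H_*(D)$ is zero, and (a) follows by
exactness.

(b) Define $\mathbf D$ in the same way as $D$, allowing all horizontal periods.
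Write a generator as $e_0^k\beta$ or $e_0^kh_0\beta$, where $\beta$ records the
edges at angles other than $0$. We claim that $u_0$ is a chain map on
$\mathbf D$. A corner containing $0$ is not rounded, and a corner whose closure
misses $0$ affects only $\beta$. A corner with $0$ as an endpoint contributes
\[
e_0^k\beta\longmapsto(u_0e_0^k)\,\beta',\qquad
e_0^kh_0\beta\longmapsto e_0^k\beta''-(u_0e_0^k)\,h_0\beta',
\]
where $\beta'$ and $\beta''$ do not depend on $k\ge0$. Each of these
contributions commutes with $u_0$, which proves the claim.

Since $u_0$ does not change $d$, it commutes with the connecting homomorphism
$H_*(\mathbf S)\to H_*(\mathbf A)$ of $\mathbf D$. As $u_0t_0=0$, we get
$u_0\partial^-t_0=0$, so $\partial^-t_0\in\Z b_0$ by Proposition~\ref{prop:A}.
By (a), the map $\partial^-\colon H_2(S)\to H_1(A)$ is a surjection
$\Z^2\to\Z^2$, hence an isomorphism. It therefore sends the basis element $t_0$
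to a primitive class, which must be $\pm b_0$.
\end{proof}

\subsection{The connecting homomorphism}

\begin{proposition}
\label{prop:connecting}
For all $k\ge0$,
\[
\partial t_k=\pm(b_k+b_k'),\qquad
\partial s_k=\partial(\eta s_k)=\partial(\eta t_k)=0 .
\]
\end{proposition}

\begin{proof}
By \eqref{eqn:sides} and Lemma~\ref{lem:side}(b), we have
$\partial t_0=\pm(1+\rho)b_0=\pm(b_0+b_0')$. The formula for $\partial t_k$
follows, because $\partial$ commutes with $U$ and
$U^k\colon H_{2k+1}(A)\to H_1(A)$ is injective.

Counting `$h$' labels shows that $\partial^-s_k$ is a multiple of $a_k$. Since
$\rho s_k=-s_k$ and $\rho a_k=a_k$, equation \eqref{eqn:sides} gives
$\partial s_k=(1-\rho)\partial^-s_k=0$. Finally,
$\partial(\eta s_k)=-\eta\,\partial s_k=0$ and
$\partial(\eta t_k)=-\eta\,\partial t_k=\mp\eta^2a_{k+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
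The sequence \eqref{eqn:LES} gives a short exact sequence of graded groups,
compatible with $U$,
\[
0\longrightarrow\Coker(\partial)\longrightarrow\Hbar_*(2\pi n;0)
\longrightarrow\Ker(\partial)\longrightarrow0 .
\]
By Propositions~\ref{prop:A}, \ref{prop:S} and \ref{prop:connecting}, the outer
groups vanish in negative degrees, and for $k\ge0$ they are free with the
following bases:
\[
\begin{array}{c|cc}
\text{degree} & \Coker(\partial) & \Ker(\partial)\\ \hline
2k & a_k,\ q_k & \eta s_k\\
2k+1 & b_k & s_k,\ \eta t_k
\end{array}
\]
This proves (b). Each of the six sequences in the table is a tower. So for
$i\ge2$, the map $U$ is an isomorphism from degree $i$ to degree $i-2$ on both
outer groups, and (c) follows from the five lemma.
\end{proof}

\end{document}
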